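# Power-law relaxation after a quench in microscopic many-body localized chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench in a many-body localized (MBL) chain, local observables are expected to settle to stationary values as a power of time. This law has so far been obtained from effective Hamiltonians with postulated couplings. We prove it for microscopic Hamiltonians with non-commuting terms. In a strongly localized chain whose couplings have random exponential tails, however weak, the time-averaged fluctuations of every local observable decay with an exponent at least proportional to the diagonal Rényi entropy density of the initial state. A complementary bound excludes decay faster than a power law. The main step is an exponential lower bound on the interactions between conserved spins. For the strongly disordered XXZ chain with weak Ising tails, the result needs no unproven hypothesis and holds up to times stretched-exponentially long in the disorder strength. For chains with generic tails it holds at all times, assuming limited level attraction.

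## I. Introduction

An isolated quantum system can fail to thermalize and still reach a stationary state. Disordered chains show that these are separate questions. In an Anderson insulator, local observables remember the initial state and oscillate forever [1]. In the MBL phase [2], memory is protected by a complete set of quasi-local conserved spins [3], but the oscillations are expected to die out.

Serbyn, Papić and Abanin [4] made this expectation quantitative. They argued that by time $t$ a conserved spin has dephased with its neighbours out to a distance $\xi\ln t$. Fluctuations should then fall as $t^{-b}$ with $b=\xi C$, where $C$ is the density of the second diagonal Rényi entropy. Their argument treats the accumulated phases as random, and they tested it on short chains. Later calculations [5] also start from a postulated effective Hamiltonian. Rigorous finite-time bounds are available for certain Hamiltonians with commuting terms [6].

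Meanwhile, localization itself has been put on a firmer footing. Following Imbrie [7], conserved spins were constructed unconditionally on non-resonant segments [8]. They have now been constructed on arbitrarily long chains under the assumption of limited level attraction (LLA) [9,10], and without it for chains with heavy-tailed weak links [10]. These theorems bound the interactions between conserved spins from above, which gives memory and a logarithmic light cone [10,11]. Such bounds cannot imply relaxation, because an Anderson insulator obeys them too. General equilibration theorems [12] assume non-degenerate gaps and give no time scale independent of system size.

The goal of this paper is to derive the relaxation law from the microscopic Hamiltonian. We consider chains with localization length $\xi\le 1/100$, whose couplings of range $\ell$ have a random part of width at least of order $e^{-\kappa\ell}$. We show that the root-mean-square fluctuation of any local observable up to time $T$ obeys
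$$
\Delta(T)\le \text{const}\times T^{-C\xi_-},\qquad \xi_-=\frac1{\kappa(1+25\xi)},
$$
until it saturates at a value exponentially small in the chain length. The bound holds sample by sample, outside an event of arbitrarily small probability. We also show that the exponent cannot exceed $\xi(1+7\xi)\ln2$. To our knowledge, this is the first proof of the power-law decay of Ref. [4] for a microscopic interacting chain with non-commuting terms.

The difficulty is that the effective couplings are unknown functions of the microscopic ones, and the labelling of eigenstates jumps at resonances. We therefore never follow an eigenstate as the couplings change. Instead we count the values of a coupling at which two precession frequencies can nearly coincide.

Section II defines the effective spins, and Sec. III introduces the microscopic models. Section IV proves that the precession frequencies are separated. Global and local quenches are treated in Secs. V and VI, and Sec. VII summarizes the results and their limits.

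## II. Effective description of the localized phase

We consider spins $1/2$ on sites $-L,\dots,L$, and write $\Lambda_n$ for the sites with $|i|\le n$. Let $\mathcal E_X$ be the normalized partial trace over the complement of $X$, and let $\mathcal E_n=\mathcal E_{\Lambda_n}$. This map contracts the operator norm. It is also an orthogonal projection for the inner product $\langle A,B\rangle=\operatorname{tr}A^\dagger B/\operatorname{tr}1$, whose norm we denote by $\|\cdot\|_2$.

Suppose that $U^\dagger HU$ is diagonal in the $\sigma^z$ basis, and put $\tau_i^\alpha=U\sigma_i^\alpha U^\dagger$. Eigenstates $|\tau\rangle$ are labelled by the values $\tau_i=\pm1$ of $\tau_i^z$ and have energies $E(\tau)$. Flipping a set $F$ of effective spins gives a configuration $\tau^F$ and a frequency
$$
\Omega_F(\tau)=E(\tau^F)-E(\tau).
$$
We call $H$ **$(K,\xi)$-localized** if, for some such $U$, all sites $i$ and all $\ell\ge0$:

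- **(L1)** $\|\tau_i^\alpha-\mathcal E_{[i-\ell,i+\ell]}\tau_i^\alpha\|\le Ke^{|i|-\ell/\xi}$ for $\alpha=x,z$.
- **(L2)** $|\Omega_{\{i\}}(\tau)-\Omega_{\{i\}}(\tau')|\le Ke^{|i|-\ell/\xi}$ whenever $\tau$ and $\tau'$ agree on $[i-\ell,i+\ell]$.
- **(L3)** $H=\sum_IH_I$, with $H_I$ supported on the interval $I$ and $\sum_{I\ni i}\|H_I\|\le K$.

These are upper bounds only. The factor $e^{|i|}$ leaves room for rare resonant regions, which become larger as one looks further from the origin. Throughout, $K\ge1$ and $\xi\le1/100$. We write $X\lesssim Y$ for $X\le\Gamma Y$, where $\Gamma$ is independent of $L$, the state, the time and the radii $r,s,m$ used below.

Two consequences will be needed. First, flipping the spins of $F\subset\Lambda_s$ one at a time and using (L2) gives
$$
|\Omega_F(\tau)-\Omega_F(\tau')|\lesssim e^{s-(m-s)/\xi}\quad\text{if }\tau=\tau'\text{ on }\Lambda_m,\ m\ge s. \tag{1}
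$$

Second, let $O$ be a physical observable supported in a fixed region $\Lambda_d$, with $\|O\|\le1$. By (L1),
$$
\|[\tau_i^\alpha,O]\|\lesssim e^{-(1/\xi-1)|i|}. \tag{2}
$$
Write $O=\sum_FO_F$, where $O_F$ keeps the matrix elements $\langle\tau^F|O|\tau\rangle$. Then $\|O_F\|\le\frac12\|[\tau_i^z,O]\|$ for each $i\in F$. At most $2^{2\ell+1}$ sets have their outermost site at distance $\ell$ from the origin. Hence
$$
\sum_F\|O_F\|\lesssim1,\qquad\sum_{F\not\subset\Lambda_s}\|O_F\|\lesssim e^{-(1/\xi-3)s}. \tag{3}
$$

## III. Microscopic models

Some genericity is necessary to exclude the Anderson insulator. We impose it on the physical couplings. Expand $H=\sum_Pg_PP$ in Pauli strings, and let $\ell(P)$ be the number of sites in the smallest interval containing both the support of $P$ and the origin. We assume one of the following.

- **(R1)** For every $P\ne1$, given all other coefficients, $g_P$ has a probability density at most $Me^{\kappa\ell(P)}$.
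- **(R2)** The same holds for $P=\sigma_i^z$ and $P=\sigma_i^z\sigma_j^z$ only. In this case the definition of "localized" also includes $\|\tau_i^z-\sigma_i^z\|\le1/4$ for all $i$.

Increasing $M$ or $\kappa$ weakens the assumption, so we take $M\ge1$ and $\kappa\ge1/\xi$. We also fix a failure probability $\epsilon\in(0,1)$. Every constant $\Gamma$ in this paper is at most a power of $KMe^\kappa/\epsilon$, with an exponent depending only on $d$.

We now give two examples. In both, $\gamma$ is small and the $W_I$ are arbitrary fixed Hermitian operators on intervals, with $\|W_I\|\le1$. The variables $\theta_i,v_I$ are uniform on $[0,1]$, the variables $u$ are uniform on $[-1,1]$, and all are independent.

### A. Random Ising tails

The first model is
$$
H_A=\sum_i\theta_i\sigma_i^z+\frac12\sum_I\Big(\frac\gamma2\Big)^{|I|}W_I+\frac12\sum_{i<j}\Big(\frac\gamma2\Big)^{j-i+1}u_{ij}\sigma_i^z\sigma_j^z. \tag{4}
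$$
It satisfies the density bound in (R2) with $M=1$ and $\kappa=\ln(2/\gamma)$. Nearest-neighbour exchange terms $W_I$ give the XXZ chain of Ref. [4] at disorder strength of order $\gamma^{-2}$, up to a uniform field and the added tails.

Theorem 1 of Ref. [8] applies at each fixed $u$. It gives constants $c,c'>0$ such that, on $n$ sites and for small $\gamma$, the following holds with probability at least $e^{-\gamma^{c'}n}$. There is a diagonalizing $U$ for which every $A$ supported in an interval has an expansion $UAU^\dagger=\sum_{\ell\ge0}A_\ell$, and likewise for $U^\dagger AU$. Here $A_\ell$ is supported within distance $\ell$ of the interval, and $\|A_\ell\|\le\gamma^{c\ell}\|A\|$. As shown there, an effective coupling of diameter $w\ge1$ is then $O(w^2\gamma^{c(w-1)/2})$.

We may take $c\le1$. At most $(w+1)2^w$ sets of diameter $w$ contain a given site, so (L1)–(L3) follow with
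$$
K=O(1),\qquad \xi=\frac3{c\ln(1/\gamma)}.
$$
We apply this to the Hamiltonian $H^{(N)}$ consisting of the terms of (4) inside $\Lambda_N$, where
$$
N=\lfloor\gamma^{-\mu}\rfloor,\qquad\mu=\tfrac12\min(c',c/2).
$$
With probability $1-O(\gamma^\mu)$, the box is localized and all its fields satisfy $\theta_i\ge\gamma^{c/2}$.

On this event the effective spins are close to the physical ones. To see this, write $\tau_i^z=\sum_\ell A_\ell$ with Hermitian terms. The identity $[H^{(N)},\tau_i^z]=0$ gives $\theta_i\|[\sigma_i^z,A_0]\|=O(\gamma^c)$. So $A_0$ is diagonal up to $O(\gamma^{c/2})$. Since $\tau_i^z$ is traceless and squares to one, $A_0=\pm\sigma_i^z+O(\gamma^{c/2})$. Fixing the sign by $U\to U\sigma_i^x$, we obtain
$$
\tau_i^z=\sigma_i^z+\sum_{\ell\ge0}e_{i,\ell},\qquad\sum_\ell4^\ell\|e_{i,\ell}\|\le\zeta=O(\gamma^{c/2}), \tag{5}
$$
where $e_{i,\ell}$ is supported within distance $\ell$ of $i$. This verifies the remaining part of (R2).

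### B. Generic tails

The second model is
$$
H_B=\sum_i\theta_i\sigma_i^z+\frac12\sum_I\gamma^{|I|}v_I\Big(W_I+4^{-|I|}\sum_Pu_PP\Big), \tag{6}
$$
where the inner sum runs over strings whose smallest enclosing interval is $I$.

Define $\ell(I)$ as for strings. At most $3\ell$ intervals have $\ell(I)=\ell$. So with probability at least $1-3\epsilon$, all intervals satisfy $v_I\ge\epsilon e^{-\ell(I)}$. Conditionally on such $v$ and on $\theta$, (R1) holds with $M=1/\epsilon$ and $\kappa=1+\ln(4/\gamma)$.

At fixed $u$, this is the model of Ref. [9]. Its assumption LLA$(C_0,\nu)$ concerns the Hamiltonian restricted to any interval $J$. It requires that, for every $x>0$, the smallest level spacing is below $x$ with probability at most $C_0^{|J|}x^\nu$. For $\gamma<\gamma_0(C_0,\nu)$, Theorem 1 and Corollary 1 of that paper then give constants $c,c',\beta,C_1>0$, a diagonalizing $U$, and a random set $\mathcal R$ with three properties.

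1. $\tau_i^\alpha=\sum_{J\ni i}A_J$, with $A_J$ supported in the interval $J$ and $\sum_J\gamma^{-c|J\setminus(\mathcal R\cup\{i\})|}\|A_J\|\le C_1$.
2. $U^\dagger HU$ is a sum of fields $\theta_i\sigma_i^z$ and of diagonal terms $D_B$ and $D_I$. The $D_B$ live on the maximal intervals $B$ of $\mathcal R$, with $\|D_B\|\le C_1|B|$. The $D_I$ live on intervals and obey $\sum_{I\ni i}\gamma^{-c|I|}\|D_I\|\le C_1$.
3. An interval $I$ has at least half its sites in $\mathcal R$ with probability at most $\gamma^{c'|I|^\beta}$.

Take $c\le1$ and $\xi=2/[c\ln(1/\gamma)]$. By property 3 and a union bound, there is an $L$-independent $R_0$ for which the following holds with probability at least $1-\epsilon$. Every interval with $|I|\ge R_0+\frac\xi2\operatorname{dist}(I,0)$ has fewer than half its sites in $\mathcal R$.

If $\ell\ge R_0+\frac\xi2(|i|+1)$, properties 1 and 2 bound the left sides of (L1) and (L2) by $4C_1e^{-\ell/\xi}$. For smaller $\ell$, those left sides are $O(R_0+|i|+1)$, whereas $e^{|i|-\ell/\xi}\ge e^{(|i|-1)/2-R_0/\xi}$. Thus $H_B$ is $(K,\xi)$-localized with $K$ independent of $L$.

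## IV. Precession frequencies of the effective spins

We now show that a frequency $\Omega_F$ resolves the state of the surrounding effective spins. Such a hierarchical splitting of spectral lines was described heuristically in Ref. [13].

### A. Varying a single coupling

We need an estimate of Wegner type [14] for a perturbation that has no definite sign. The following one rests on the standard fact that a matrix close to the identity has high rank [15].

**Lemma.** *Let $\mathcal Q_0$ and $\mathcal W$ be Hermitian operators on a space of dimension $D$, and let $\delta,\eta>0$. The set of real $\lambda$ for which some unit vector $\Phi$ satisfies*
$$
\|(\mathcal Q_0+\lambda\mathcal W)\Phi\|\le\delta,\qquad|\langle\Phi,\mathcal W\Phi\rangle|\ge\eta
$$
*has Lebesgue measure at most $16D\delta/\eta$.*

*Proof.* Take points $\lambda_1<\dots<\lambda_{\mathcal N}$ of this set, spaced by at least $h=4\delta/\eta$, with corresponding vectors $\Phi_i$. Put $G_{ij}=\langle\Phi_i,\mathcal W\Phi_j\rangle$. Hermiticity gives
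$$
(\lambda_i-\lambda_j)G_{ij}=\langle(\mathcal Q_0+\lambda_i\mathcal W)\Phi_i,\Phi_j\rangle-\langle\Phi_i,(\mathcal Q_0+\lambda_j\mathcal W)\Phi_j\rangle .
$$
Hence $|G_{ij}|\le\eta/(2|i-j|)$ for $i\ne j$. The matrix $Y_{ij}=G_{ij}/G_{ii}$ has unit diagonal and rank at most $D$. Therefore
$$
\mathcal N^2=|\operatorname{tr}Y|^2\le D\operatorname{tr}Y^\dagger Y\le D\mathcal N\,(1+\pi^2/12),
$$
and $\mathcal N\le2D$. A maximal collection of such points covers the set by $\mathcal N$ intervals of length $2h$. ∎

### B. Separation of frequencies

The lemma costs a factor $D$, which would be ruinous for the whole chain. Localization lets us apply it in a box where $D$ is only a small power of $1/\delta$. For a radius $r\ge1$, define
$$
q=\kappa(1+23\xi)r,\quad\delta=e^{-q},\quad s=\lceil2\xi r\rceil,\quad m=\lceil1.1\,\xi q\rceil,\quad n=2m. \tag{7}
$$
Since $\kappa\xi\ge1$, we have $s\le r\le\xi q\le m$.

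*The exceptional event.* Let $\mathcal L=[\mathcal E_nH,\,\cdot\,]$ act on operators supported in $\Lambda_n$. On two copies of that space, define the Hermitian operators
$$
\mathcal Q=\mathcal L\otimes1-1\otimes\mathcal L,\qquad\mathcal W_B=[B,\cdot\,]\otimes1-1\otimes[B,\cdot\,],
$$
where $B$ is Hermitian. The dimension is $D\le16^{4m+1}\lesssim e^{12.2\xi q}$. For $P$ supported in $\Lambda_n$, the operator $\mathcal Q$ is affine in $g_P$ with slope $\mathcal W_P$.

For $k\in\Lambda_s$ and $j\in\Lambda_r$, let $X_{kj}$ be the set of sites within distance $s$ of $k$ or $j$. Consider the strings $P$ that are covered by (R1) or (R2) and supported in some $X_{kj}$. There are at most $(2s+1)(2r+1)4^{4s+2}$ of them, and each has $\ell(P)\le r+3s+1$.

Call the scale $r$ *exceptional* if, for one of these strings, some unit vector satisfies
$$
\|\mathcal Q\Phi\|\le2\delta,\qquad|\langle\Phi,\mathcal W_P\Phi\rangle|\ge4^{-(4s+2)}. \tag{8}
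$$
This event depends on the couplings alone and makes no reference to $U$. Apply the lemma to each $g_P$ with the other coefficients fixed, and sum over $P$. The probability is
$$
\lesssim r^24^{8s}e^{\kappa(r+3s)}D\delta\lesssim\exp\big[0.3r+\kappa(1+6\xi)r-(1-12.2\xi)q\big]\le e^{-r}.
$$
The last step uses $(1+23\xi)(1-12.2\xi)\ge1+7.9\xi$ and $\kappa\xi\ge1$. Thus there is an $r_0=O(\ln(KMe^\kappa/\epsilon))$ such that, with probability at least $1-\epsilon$, no scale $r\ge r_0$ is exceptional. Below we enlarge $r_0$ when necessary, keeping this order of magnitude.

*A near-coincidence makes the scale exceptional.* Suppose that $H$ is localized and that
$$
|\Omega_F(\tau)-\Omega_F(\tau')|\le\delta
$$
for a nonempty $F\subset\Lambda_s$ and two configurations that differ somewhere in $\Lambda_r$. We construct a vector satisfying (8). Define the transition operator
$$
A_\tau=2^{|\Lambda_m|/2}\prod_{k\in F}\tau_k^x\prod_{i\in\Lambda_m}\frac{1+\tau_i\tau_i^z}2,\qquad\|A_\tau\|_2=1 .
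$$
It acts only on configurations that agree with $\tau$ on $\Lambda_m$. Equations (1) and (7) therefore give
$$
\|[H,A_\tau]-\Omega_F(\tau)A_\tau\|_2\lesssim e^{s-(m-s)/\xi}\lesssim\delta^{1.07}.
$$
Now put $A'_\tau=\mathcal E_nA_\tau$. Truncating each factor of $A_\tau$ at distance $m$ by (L1), we find
$$
\|A_\tau-A'_\tau\|_2\lesssim m\,2^me^{m-m/\xi}\lesssim\delta^{1.07}.
$$
Furthermore,
$$
\mathcal LA'_\tau=\mathcal E_n[H,A_\tau]+\mathcal E_n[H,A'_\tau-A_\tau].
$$
Terms $H_I$ disjoint from $\Lambda_n$ drop out of the last commutator, by cyclicity of the partial trace. The others have total norm at most $(2n+1)K$. Hence $\|(\mathcal L-\Omega_F(\tau))A'_\tau\|_2\lesssim\delta^{1.05}$, and the same holds for $\tau'$. Let $\Phi$ be $A'_\tau\otimes A'_{\tau'}$, normalized. For $r\ge r_0$ it satisfies the first inequality in (8).

For the second inequality, we choose an operator $B$ that distinguishes the two transitions.

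- If $\tau_k\ne\tau'_k$ for some $k\in F$, take $B=\tau_k^z$, and set $j=k$.
- Otherwise choose any $k\in F$ and a site $j\in\Lambda_r\setminus F$ with $\tau_j\ne\tau'_j$. Take $B=\tau_k^z\tau_j^z$.

The number $\langle A_\tau,[B,A_\tau]\rangle$ is the change of $B$ under the flip. In either case it is $\pm2$, with opposite signs for $\tau$ and $\tau'$. So $|\langle\Phi,\mathcal W_B\Phi\rangle|$ differs from $4$ by an amount $\lesssim\delta$.

It remains to replace $B$ by a physical operator $B'$ with $\|B-B'\|\le1/2$. Under (R2), take $\sigma_k^z$ or $\sigma_k^z\sigma_j^z$. Under (R1), take $\mathcal E_{X_{kj}}B$, whose error is at most $4Ke^{r-s/\xi}\le4Ke^{-r}$. Since $\|\mathcal W_{B-B'}\|\le4\|B-B'\|$, we get $|\langle\Phi,\mathcal W_{B'}\Phi\rangle|\ge1$ for $r\ge r_0$.

The operator $B'$ is a combination of at most $4^{4s+2}$ strings with coefficients bounded by one. One of these strings satisfies the second inequality in (8). We have proved the following.

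**Theorem 1.** *Assume (R1) or (R2). Outside an event of probability at most $\epsilon$, every $(K,\xi)$-localized sample satisfies*
$$
|\Omega_F(\tau)-\Omega_F(\tau')|>e^{-\kappa(1+23\xi)r} \tag{9}
$$
*for all $r\ge r_0$, all nonempty $F\subset\Lambda_{\lceil2\xi r\rceil}$, and all $\tau,\tau'$ that differ in $\Lambda_r$.*

In particular, the effective interaction between spins $0$ and $j$ is bounded below by an exponential in $|j|$, whatever the state of the other spins.

## V. Global quench: physical observables

Let $\rho$ be any initial state, pure or mixed. Put $p(\tau)=\langle\tau|\rho|\tau\rangle$, and let $p_r$ be its marginal on $\Lambda_r$. The diagonal Rényi entropy is
$$
S_2(r)=-\ln\sum_ap_r(a)^2\le(2r+1)\ln2 .
$$
The stationary value of $O$ is $\bar O=\operatorname{tr}\rho O_\emptyset$. The deviation from it is $f(t)=\operatorname{tr}\rho O(t)-\bar O=\sum_{F\ne\emptyset}f_F(t)$, where
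$$
f_F(t)=\sum_\tau c_F(\tau)e^{i\Omega_F(\tau)t},\qquad c_F(\tau)=\langle\tau^F|O|\tau\rangle\langle\tau|\rho|\tau^F\rangle .
$$
Positivity of $\rho$ gives
$$
|c_F(\tau)|\le\|O_F\|\sqrt{p(\tau)p(\tau^F)},\qquad\sum_\tau|c_F(\tau)|\le\|O_F\|. \tag{10}
$$
We measure the fluctuations by
$$
\Delta(T)^2=\langle|f|^2\rangle_T=\frac1T\int_0^\infty e^{-t/T}|f(t)|^2\,dt .
$$
The ordinary mean of $|f|^2$ over $[0,T]$ is at most $e\Delta(T)^2$.

### A. Upper bound

Work on the event of Theorem 1, and take $r=r_T=\lfloor\xi_-\ln T\rfloor$, with $s$ and $\delta$ as in (7). Suppose first that $r\ge r_0$. Expand $\langle|f_F|^2\rangle_T$ for $F\subset\Lambda_s$, using
$$
|\langle e^{i\omega t}\rangle_T|\le\min\big(1,1/(|\omega|T)\big).
$$
By (9) and (10), pairs $\tau,\tau'$ that differ in $\Lambda_r$ contribute at most
$$
\|O_F\|^2/(\delta T)\le\|O_F\|^2e^{-2r}.
$$
By the Cauchy–Schwarz inequality, pairs that agree in $\Lambda_r$ contribute at most
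$$
\|O_F\|^2\sum_ap_r(a)p_r(a^F)\le\|O_F\|^2e^{-S_2(r)}.
$$
Now sum over $F$ by the triangle inequality and use (3). Sets not contained in $\Lambda_s$ contribute $\lesssim e^{-(1/\xi-3)s}\le e^{-r}$. Since $e^{-S_2(r)/2}\ge2^{-r-1/2}$, we obtain
$$
\Delta(T)\lesssim e^{-S_2(r_T)/2}.
$$
For $r_T<r_0$ this is trivial, because $\Delta\le2$ and $2^{r_0}\lesssim1$.

### B. Lower bound

The converse uses localization alone. Up to time $T$ the signal contains few frequencies, and such a signal cannot decay quickly. Choose new radii
$$
s=\lceil2\xi^2\ln T\rceil,\qquad m=\lceil\xi(1+5\xi)\ln T\rceil .
$$
Define $\tilde f$ by keeping only the sets $F\subset\Lambda_s$ and evaluating each frequency with $\tau_i=+1$ outside $\Lambda_m$. Equations (1), (3) and (10) give
$$
|f(t)-\tilde f(t)|\lesssim(1+t/T)\,T^{-3\xi/2}.
$$
The number of distinct frequencies in $\tilde f$ is
$$
\mathcal N\le4^{s+m+1}\lesssim T^{2\xi_+\ln2},\qquad\xi_+=\xi(1+7\xi).
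$$

We now use a known inequality for exponential sums [16],
$$
|\tilde f(0)|^2\le\mathcal N\langle|\tilde f|^2\rangle_T . \tag{11}
$$
To prove it, consider the subspace of $L^2(0,\infty)$ spanned by the $\mathcal N$ functions $e^{i\omega t-t/2T}$. The derivative $\partial$ preserves this subspace. With the adjoint taken inside it, integration by parts gives $|g(0)|^2=\langle g,-(\partial+\partial^\dagger)g\rangle$. The operator $-(\partial+\partial^\dagger)$ is therefore positive, and its norm is at most its trace $\mathcal N/T$. Taking $g=\tilde fe^{-t/2T}$ gives (11).

Combining (11) with the approximation error bounds $\Delta(T)$ from below. Together, the two estimates give our main result.

**Theorem 2.** *Let $\xi\le1/100$ and $\kappa\ge1/\xi$, and assume (R1) or (R2). Outside an event of probability at most $\epsilon$, every $(K,\xi)$-localized sample satisfies*
$$
\Gamma^{-1}|f(0)|\,T^{-\xi_+\ln2}-\Gamma\,T^{-3\xi/2}\ \le\ \Delta(T)\ \le\ \Gamma\,e^{-S_2(r_T)/2}. \tag{12}
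$$
*This holds simultaneously for all states $\rho$, all $O$ supported in $\Lambda_d$ with $\|O\|\le1$, and all $T\ge1$. The constant $\Gamma$ is independent of $L$.*

*In particular, if $S_2(r)\ge2Cr-\ln\Gamma$ for all $r\le L$, then*
$$
\Delta(T)\lesssim T^{-C\xi_-}+e^{-CL}. \tag{13}
$$

Since $\xi_+\ln2<3\xi/2$, the first term in (12) dominates the lower bound at long times whenever $f(0)\ne0$.

### C. Entropy of physical product states

It remains to check that states prepared in the physical basis have extensive diagonal entropy. We use two copies of the chain:
$$
e^{-S_2(r)}=\operatorname{tr}[(\rho\otimes\rho)\Pi],\qquad\Pi=\prod_{i\in\Lambda_r}\frac{1+\tau_i^z\otimes\tau_i^z}2 .
$$

*Random directions.* Let each spin point in an independent, uniformly random direction, as in the simulations of Ref. [4]. We adapt the argument of Ref. [17].

Put $n=r+\lceil3\xi r\rceil$. By (L1), $\Pi$ is within a distance $\lesssim re^{-2r}$ of its partial trace onto $\Lambda_n$ in both copies. That operator is positive and has normalized trace $2^{-(2r+1)}$. The averaged two-copy state of one site is $(1+\mathrm{SWAP})/6\le1/3$. Hence
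$$
\mathbb E\,e^{-S_2(r)}\lesssim(4/3)^{2n+1}2^{-(2r+1)}+re^{-2r}\lesssim(2/3)^{2r}e^{1.8\xi r}.
$$
Apply Markov's inequality and sum over $r$. With probability at least $1-\epsilon$ over the directions, (13) holds with
$$
C=\ln(3/2)-\xi . \tag{14}
$$

*Fixed product states.* Suppose that (5) holds with $\zeta\le1$, and let $m_i=\langle\sigma_i^z\rangle$ in the initial state. Each factor of $\Pi$ equals $(1+\sigma_i^z\otimes\sigma_i^z)/2$ plus corrections $\tilde e_{i,\ell}$. These are supported within distance $\ell$ of $i$ and satisfy $\sum_\ell4^\ell\|\tilde e_{i,\ell}\|\le3\zeta/2$.

Expand the product. In each term, a site covered by no correction factors out and contributes $(1+m_i^2)/2\ge1/2$. A correction covers at most $2\ell+1$ sites, so restoring their factors costs at most $2^{2\ell+1}$. Summing all terms gives
$$
e^{-S_2(r)}\le\prod_{i\in\Lambda_r}(1+3\zeta)\frac{1+m_i^2}2 . \tag{15}
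$$

### D. Relaxation in the microscopic models

For the chain (6), Theorem 2 and Sec. III B apply directly.

**Corollary 1.** *Let $\gamma$ be sufficiently small, given $C_0$ and $\nu$. Let $p_*$ be the probability over $u$ that LLA$(C_0,\nu)$ holds. With probability at least $p_*-5\epsilon$, the chain $H_B$ satisfies (12) at all times, with constants independent of $L$. For random initial directions, (13) then holds with*
$$
C\xi_-=\frac{\ln(3/2)-o(1)}{\ln(1/\gamma)}
$$
*as $\gamma\to0$, except with probability $\epsilon$ over the directions.*

For the chain (4), Theorem 2 applies to $H^{(N)}$ with $\epsilon=\gamma^\mu$, and $\Gamma$ is polynomial in $1/\gamma$. We now show that this box controls an arbitrarily long chain for a very long time. The argument is the usual logarithmic light cone [11].

Let $O_N(t)$ denote evolution under $H^{(N)}$. Take $s$, $m$ and $n$ to be the integer parts of $N/4$, $N/2$ and $3N/4$. We make three approximations.

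1. Average $O$ over conjugation by $\tau_i^x$ and $\tau_i^z$ for each $|i|>s$. By (2), the error is $\lesssim e^{-(1/\xi-1)s}$. The result involves only effective spins in $\Lambda_s$ and still obeys the first bound in (3).
2. Evolve it with frequencies evaluated at $\tau_i=+1$ outside $\Lambda_m$. By (1), the error is $\lesssim te^{s-(m-s)/\xi}$. The result involves only effective spins in $\Lambda_m$.
3. Expand it in at most $4^{2m+1}$ strings of effective spins, and truncate each to $\Lambda_n$. By (L1), the error is $\lesssim m4^{2m}e^{m-(n-m)/\xi}$.

Thus $O_N(t)$ is within a distance $\lesssim(1+t)e^{-N/5\xi}$ of an operator supported in $\Lambda_n$. The terms of $H_A-H^{(N)}$ that touch $\Lambda_N$ have total norm $O(1)$, and those that reach $\Lambda_n$ have total norm $O(\gamma^{N/4})$. Duhamel's formula gives
$$
\|O(t)-O_N(t)\|\lesssim(1+t)^2e^{-N/5\xi}.
$$
For $T\le e^N$, this changes $\Delta(T)$ by an amount $\lesssim T^{-18}$, which is absorbed in (12).

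**Corollary 2.** *For sufficiently small $\gamma$ and any $L\ge N=\lfloor\gamma^{-\mu}\rfloor$, the chain $H_A$ satisfies (12) for $1\le T\le e^N$ with probability $1-O(\gamma^\mu)$. Here $\bar O$ and $S_2$ are computed in $\Lambda_N$, and $\Gamma$ is polynomial in $1/\gamma$. No assumption on level statistics is needed.*

As an example, polarize all spins along $x$ and measure $O=\sigma_0^x$. Equation (5) gives $\|O_\emptyset\|\le\zeta$, so $|f(0)|\ge1-\zeta$. Equation (15) gives $C\ge\ln2-3\zeta$. Therefore
$$
\frac{\ln2-o(1)}{\ln(1/\gamma)}\ \le\ -\frac{\ln\Delta(T)}{\ln T}\ \le\ \frac{O(1)}{\ln(1/\gamma)}
\qquad\text{for}\quad\ln^3(1/\gamma)\le\ln T\le N. \tag{16}
$$

## VI. Local quench

Theorem 2 also covers the local protocol of Ref. [4]. Prepare the spin at the origin in a chosen state, and leave the rest at infinite temperature. Then $\rho$ is at most twice the maximally mixed state. Consequently $p_r(a)\le2^{-2r}$ and $S_2(r)\ge2r\ln2$ for $r\le L$.

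Whenever $f(0)\ne0$, we obtain for large $T$
$$
|f(0)|\,T^{-\xi_+\ln2}\lesssim\Delta(T)\lesssim T^{-\xi_-\ln2}+2^{-L}. \tag{17}
$$
If $\kappa\xi\to1$ and $\xi\to0$, both exponents are asymptotic to the value $\xi\ln2$ predicted in Ref. [4]. The condition $\kappa\xi=1$ holds, for example, in (4) with $W_I=0$, where $U=1$ and one may take $\xi=1/\kappa$.

## VII. Conclusions

We have shown that strong localization and weak randomness in the microscopic couplings together force power-law relaxation. No statistical assumption on the effective Hamiltonian is needed. The separation of its frequencies, Eq. (9), follows from counting the values of a single physical coupling. The resulting bound covers all local observables and all initial states at once. It confirms the role that Ref. [4] assigned to the second diagonal Rényi entropy.

Several questions remain open.

- For the non-commuting models, our two exponents agree only up to a constant factor. Closing the gap requires sharper localization lengths than those of Refs. [8,9] and, for states of non-maximal entropy, a state-dependent lower bound.
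- The all-time result for $H_B$ inherits the LLA assumption of Ref. [9]. The unconditional result for $H_A$ covers a finite, though stretched-exponentially long, window.
- We control time-averaged fluctuations and do not exclude isolated revivals.
- Theorem 2 applies to the Néel state, but we have not proved that its diagonal entropy is extensive.
- The proof uses the random tails. Establishing Eq. (9) for a strictly nearest-neighbour chain would extend the relaxation law to such chains whenever they are localized.
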